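# A short proof of boundary regularity for fully nonlinear mixed local–nonlocal equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modasiya and Sen proved that solutions of fully nonlinear mixed local–nonlocal Dirichlet problems are Lipschitz, and that $u/\delta$ and $Du$ are Hölder continuous up to the boundary. We give a short proof of all three statements, with no Harnack inequality and no equation for $u/\delta$. The effect of the jumps is measured by one integrable function of one variable, from which the barriers are obtained by integration. The estimate for $u/\delta$ is proved without any continuity of the coefficients.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^d$ be a bounded domain and let $\delta(x)=\operatorname{dist}(x,\Omega^c)$. Put

$$J_y\varphi(x)=\varphi(x+y)-\varphi(x)-\mathbf 1_{\{|y|<1\}}D\varphi(x)\cdot y,$$

$$\mathcal L\varphi(x)=\sup_\theta\inf_\nu\Big\{\operatorname{tr}\big(a_{\theta\nu}(x)D^2\varphi(x)\big)+\int_{\mathbb R^d}J_y\varphi(x)\,N_{\theta\nu}(x,y)\,dy\Big\},$$

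and $\mathcal L^\pm\varphi=\mathcal L\varphi\pm C_0|D\varphi|$, where $C_0\ge0$. We always assume that the kernels are measurable and that

$$\lambda I\le a_{\theta\nu}\le\Lambda I,\qquad 0\le N_{\theta\nu}(x,y)\le k(y),\qquad \mu_2<\infty .$$

Here $0<\lambda\le\Lambda$ and $\mu_\alpha=\int(1\wedge|y|^\alpha)\,k(y)\,dy$.

**Theorem.** *Let $K\ge0$, and let $u\in C(\mathbb R^d)$ be a viscosity solution of*

$$\mathcal L^+u\ge-K\ \text{ and }\ \mathcal L^-u\le K\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c. \tag{1}$$

**(A)** *Suppose that $\partial\Omega$ is $C^2$ and $\mu_\alpha<\infty$ for some $\alpha\in(0,2)$. Then*

$$\|u/\delta\|_{C^\kappa(\overline\Omega)}\le CK,$$

*where $C$ and $\kappa\in(0,\hat\alpha)$ depend only on $d,\Omega,\lambda,\Lambda,C_0,\alpha,\mu_\alpha$. Here $\hat\alpha=1$ if $\alpha\le1$, and $\hat\alpha=(2-\alpha)/2$ otherwise.*

**(B)** *Suppose that $\Omega$ satisfies a uniform exterior ball condition (for example, $\partial\Omega$ is $C^{1,1}$), and that the $a_{\theta\nu}$ have a common modulus of continuity $\omega$. Then*

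$$\|u\|_{C^{0,1}(\mathbb R^d)}\le CK,$$

*where $C$ depends only on $d,\Omega,\lambda,\Lambda,C_0,k,\omega$.*

**(C)** *Under the hypotheses of both (A) and (B),*

$$\|Du\|_{C^\eta(\overline\Omega)}\le CK,$$

*where $\eta\in(0,1)$ depends only on the data listed in (A), and $C$ only on those data and $\omega$.*

Parts (A), (B) and (C) are Theorems 1.2, 1.1 and 1.3 of Modasiya and Sen [MS]. In (A), the constants depend on exactly the quantities listed in [MS].

In (B) and (C), the lists in [MS] omit $\omega$, although its existence is a standing assumption there. Their list for (B) also has $\mu_2$ in place of $k$. Section 6 shows that both of these further dependences are unavoidable.

### 1.2 Previous work

For local equations, (A) goes back to Krylov [Kr]. The proof by decay of oscillation, as simplified by Caffarelli, is presented in [Ka]. Ros-Oton and Serra [RS] adapted it to the fractional Laplacian.

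For the operators above, Mou [M] proved the interior Hölder estimate. Mou and Zhang [MZ] proved the interior $C^{1,\gamma}$ estimate for equations with continuous data.

For the Laplacian plus a linear nonlocal operator, the theorem is due to Biswas, Modasiya and Sen [BMS]. For fractional kernels, explicit and optimal exponents were found in [SVWZ] and [AAC]. Quasilinear operators in divergence form are treated in [AC]. These boundary results use linear or divergence structure and do not cover (1).

The only proof I know in the generality of (1) is that of [MS]. It has three stages.

1. Part (B) comes from two barriers of [M] and a rescaled interior $C^{1,\gamma}$ estimate. That estimate is proved by an induction that tracks the growth of the tails.
2. Part (A) uses (B), a new Harnack-type inequality and two more barriers, with separate arguments for $\alpha\le1$ and $\alpha>1$.
3. Part (C) uses (A) and a singular integro-differential equation for $u/\delta$.

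### 1.3 What is new

The main contribution is the proof. On a function of linear growth, the jumps longer than $t$ act like a right-hand side of a certain size $g(t)$. The condition $\mu_2<\infty$ says exactly that $g$ is integrable at $0$. So we may truncate the solution afresh at every scale, and the resulting errors are summable. No hypothesis on the decay of tails has to be propagated.

Part (A) then follows from the interior Hölder estimate and two explicit barriers built from $g$. It does not use (B). Parts (B) and (C) both follow from one recurrence.

We quote two interior estimates, stated in Section 2.3. Both are also used in [MS].

The argument gives two small improvements. Part (A) needs no continuity of the $a_{\theta\nu}$. Also, in a $C^2$ domain, $u/\delta$ is continuous up to the boundary even if only $\mu_2$ is finite.

The oscillation scheme in Section 4 is the one of [Kr, Ka, RS]. The compactness argument in Lemma 6 is the standard one of [CC, CS]; it was applied to these operators, together with a truncation, in [MZ].

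## 2. Tools

By homogeneity we take $K=1$. (If $K=0$, then (1) holds with every $K>0$.) Since $\mu_\alpha$ is nonincreasing in $\alpha$, we may assume $\alpha\in[1,2)$ in (A) and (C).

Unless stated otherwise, constants depend only on $d,\Omega,\lambda,\Lambda,C_0$ and an upper bound for $\mu_2$. In the concluding proofs of (A), (B) and (C), they may depend on the data listed in the theorem.

### 2.1 Viscosity inequalities

A *test function* at $x$ is a bounded Borel function on $\mathbb R^d$ that is $C^2$ near $x$. Let $w$ be bounded and continuous on $\mathbb R^d$. We write $\mathcal L^+w\ge-f$ in $U$ if $\mathcal L^+\varphi(x)\ge-f(x)$ whenever $\varphi$ is a test function at $x\in U$ and $w-\varphi$ has a global maximum at $x$. Other operators are treated likewise, and reverse inequalities use minima.

This is equivalent to the definition in [MS], where $\varphi$ is replaced by $w$ outside a small ball, because the kernels are nonnegative.

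We call $w$ a *solution with error $f$* in $U$ if $\mathcal L^+w\ge-f$ and $\mathcal L^-w\le f$ there. Define

$$\mathcal M\varphi=\mathcal P^+(D^2\varphi)+C_0|D\varphi|+\int(J_y\varphi)^+k(y)\,dy,\qquad \mathcal P^+(X)=\sup_{\lambda I\le a\le\Lambda I}\operatorname{tr}(aX).$$

The operator $\mathcal M$ is subadditive and positively homogeneous, and

$$\mathcal L^\pm\varphi-\mathcal M(-h)\le\mathcal L^\pm(\varphi+h)\le\mathcal L^\pm\varphi+\mathcal Mh .$$

The following facts are immediate. In them, $U\subset\Omega$ is open, and $h$ is bounded and continuous on $\mathbb R^d$ and $C^2$ in $U$.

- **(F1)** A solution $w$ with error $f$ satisfies $\mathcal M(\pm w)\ge-f$.
- **(F2)** If $\mathcal M(\pm h)\le f$ in $U$, then $u-h$ is a solution with error $1+f$ in $U$.
- **(F3)** If $\mathcal Mw\ge-f$ and $\mathcal Mh<-f$ in $U$, and $w\le h$ outside $U$, then $w\le h$ everywhere. Otherwise $w-h$ would have a global maximum in $U$.

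### 2.2 The function $g$

For $t,r>0$ set

$$g(t)=1+C_0+\int_{|y|\ge1\wedge t}(1\wedge|y|)\,k(y)\,dy,\qquad G(r)=\int_0^rg(t)\,dt .$$

The function $g$ is continuous, nonincreasing, at least $1$, and constant on $[1,\infty)$. In particular $r\le rg(r)\le G(r)$. By Fubini's theorem,

$$G(r)=(1+C_0)r+\int(1\wedge|y|)(r\wedge|y|)\,k(y)\,dy\qquad(r\le1). \tag{2}$$

Thus $G(1)=1+C_0+\mu_2<\infty$, and $G(r)\to0$ as $r\to0$. For $\alpha\in[1,2)$ and $r\le1$ we have $r\wedge|y|\le r^{2-\alpha}(1\wedge|y|)^{\alpha-1}$, so

$$G(r)\le(1+C_0+\mu_\alpha)\,r^{2-\alpha}. \tag{3}$$

**Lemma 1.** *Let $0<t\le1$. Suppose that the Borel function $h$ is $C^2$ in $B_t(x)$, with $\|D^2h\|\le b_2$ there and $|Dh(x)|\le b_1$. Suppose also that*

$$|h(x+y)-h(x)|\le b_1(1\wedge|y|)\quad\text{for }|y|\ge t .$$

*Then*

$$C_0|Dh(x)|+\int|J_yh(x)|\,k(y)\,dy\le b_2G(t)+2b_1g(t). \tag{4}$$

*In particular, $\mathcal M(\pm h)(x)\le C\big(b_2+b_1g(t)\big)$.*

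*Proof.* We have $|J_yh(x)|\le b_2|y|^2$ for $|y|<t$, and $|J_yh(x)|\le2b_1(1\wedge|y|)$ otherwise. Integrate and use (2). ∎

**Lemma 2.** *Let $\rho:\mathbb R^d\to[0,T]$ be continuous and $C^2$ near $x$, with $|D\rho(x)|=1$ and $t=\rho(x)\in(0,T)$. If $\phi\in C^1[0,T]\cap C^2(0,T)$ is concave, then*

$$\mathcal M(\phi\circ\rho)(x)\le\lambda\phi''(t)+\mathcal M\big(\phi'(t)\rho\big)(x).$$

*Proof.* By concavity, $\psi=\phi\circ\rho-\phi'(t)\rho$ has a global maximum at $x$. Hence $D\psi(x)=0$ and $J_y\psi(x)\le0$. Also $D^2\psi(x)=\phi''(t)D\rho(x)\otimes D\rho(x)$. So $\mathcal M\psi(x)=\lambda\phi''(t)$, and subadditivity gives the claim. ∎

We will also use an elementary iteration. Let $s_j=\sigma^js_0$ with $s_0\le1$ and $\sigma\in(0,1)$. Suppose $x_{j+1}\le\vartheta x_j+Cs_j^{\,\gamma}$ for all $j\ge0$, where $0<\vartheta<\sigma^\gamma$. Then, by induction,

$$x_j\le\max\Big\{\frac{x_0}{s_0^{\,\gamma}},\ \frac{C}{\sigma^\gamma-\vartheta}\Big\}\,s_j^{\,\gamma}. \tag{5}$$

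### 2.3 The two quoted estimates

**(Q1) Interior Hölder estimate** ([M, Theorem 4.1], restated in [MZ, Lemma 2.1]). *There are $\beta\in(0,1)$ and $C$, depending on $d,\lambda,\Lambda,C_0,k$, with the following property. If $w$ is bounded and continuous on $\mathbb R^d$, $f\ge0$ is a constant, and $\mathcal M(\pm w)\ge-f$ in $B_1$, then*

$$|w(x)-w(0)|\le C|x|^\beta\big(\|w\|_{L^\infty(\mathbb R^d)}+f\big).$$

The sources state this for $|w|\le1/2$ and small $f$. The form above follows by homogeneity.

**(Q2) Interior estimate for local equations** ([CC, Corollary 5.7]). *Suppose $F(0)=0$ and $F(X+Y)\le F(X)+\mathcal P^+(Y)$ for all symmetric matrices $X,Y$. Then every bounded viscosity solution of $F(D^2W)=0$ in $B_1$ satisfies*

$$\|W\|_{C^{1,\gamma}(B_{1/2})}\le C\|W\|_{L^\infty(B_1)},$$

*where $\gamma>0$ and $C$ depend only on $d,\lambda,\Lambda$.*

At small scales, (Q1) is automatically uniform in the kernel.

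**Lemma 3.** *There are $\beta,\varepsilon_0\in(0,1)$ and $C$, depending only on $d,\lambda,\Lambda$, with the following property. Let $w$ be bounded and continuous, and let $f\ge0$ be a constant. If $G(r)\le\varepsilon_0$ and $\mathcal M(\pm w)\ge-f$ in $B_r(z)$, then*

$$|w(x)-w(z)|\le C\Big(\frac{|x-z|}{r}\Big)^\beta\big(\|w\|_{L^\infty(\mathbb R^d)}+r^2f\big)\qquad\text{for all }x.$$

*Proof.* The function $w(z+r\,\cdot)$ satisfies inequalities of the same form in $B_1$, with error $r^2f$ and kernel $k_r(y)=r^{d+2}k(ry)$. Its gradient coefficient is

$$rC_0+r\int_{r\le|y|<1}|y|\,k(y)\,dy\le rg(r)\le1,$$

where the integral accounts for rescaling the indicator in $J_y$. By (2),

$$\int(1\wedge|y|^2)\,k_r(y)\,dy=\int(r\wedge|y|)^2\,k(y)\,dy\le G(r).$$

Suppose that for every $n\ge2$ the lemma fails with $(\beta,\varepsilon_0,C)=(1/n,2^{-n},n)$. The sum $k_*$ of the corresponding rescaled kernels satisfies $\int(1\wedge|y|^2)k_*\le1$. All the rescaled counterexamples satisfy the hypothesis of (Q1) with the single kernel $k_*$ and $C_0=1$. For large $n$ they contradict its conclusion. ∎

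## 3. Linear growth at the boundary

**Proposition 4.** *If $\Omega$ satisfies a uniform exterior ball condition, then $|u|\le C_1\delta$.*

*Proof.* Let $B_R(p)$ be an exterior ball touching $\partial\Omega$ at $z$. Put

$$T=1+\operatorname{diam}\Omega,\qquad \rho(x)=\min\{(|x-p|-R)^+,\,T\}.$$

For $x\in\Omega$ we have $0<\rho(x)\le|x-z|\le T-1$. Lemma 1, with $t=1\wedge\rho(x)$, $b_2=1/R$ and $b_1=T$, gives $\mathcal M\rho\le Cg(\rho)$ in $\Omega$.

Let $A=(C+2)/\lambda$, and define $\phi$ on $[0,T]$ by

$$\phi(0)=0,\qquad\phi'(t)=e^{A(G(T)-G(t))}.$$

Then $\phi'\ge1$ and $\phi''=-Ag\phi'$. By Lemma 2,

$$\mathcal M(\phi\circ\rho)\le(C-\lambda A)\,g(\rho)\,\phi'(\rho)\le-2\quad\text{in }\Omega .$$

By (F1) and (F3), $|u(x)|\le\phi(\rho(x))\le e^{AG(T)}|x-z|$. Given $x\in\Omega$, choose $z$ nearest to $x$. ∎

## 4. The quotient $u/\delta$

In this section $\partial\Omega$ is $C^2$, with inner unit normal $n$. Choose $R\in(0,1]$ with the following standard properties (see [GT, §14.6]):

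- the signed distance is $C^2$, with bounded Hessian, in the $R$-neighbourhood of $\partial\Omega$;
- $B_r(z+rn(z))\subset\Omega$ for $z\in\partial\Omega$ and $r\le R$;
- $R\,|n(z)-n(z')|\le|z-z'|$ for $z,z'\in\partial\Omega$.

Fix $r_0\in(0,R/6]$ with $G(r_0)\le\varepsilon_0$. Let $v=u/\delta$, so that $|v|\le C_1$ in $\Omega$. For a given $z\in\partial\Omega$, write $\operatorname{osc}(r)$ for the oscillation of $v$ on $\Omega\cap B_r(z)$.

**Proposition 5.** *There are $\tau,c\in(0,1)$ and $C$, independent of $z$, such that*

$$\operatorname{osc}(\tau r)\le(1-c)\operatorname{osc}(6r)+CG(r)\qquad(0<r\le r_0). \tag{6}$$

*Proof.* Let $m$ and $m+H$ be the infimum and supremum of $v$ on $\Omega\cap B_{6r}(z)$. We may assume $H\ge G(r)$, since otherwise (6) is trivial.

Put $p=z+rn(z)$, so that $\delta(p)=r$. We treat the case $v(p)\ge m+H/2$. In the opposite case, use $(m+H)\delta-u$ in place of $u-m\delta$. The argument is the same because (F1) holds for both signs.

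*Step 1: truncation.* Set

$$w=\min\{(u-m\delta)^+,\,6rH\}.$$

Then $0\le w\le6rH$ everywhere, and $w=u-m\delta$ in $B_{6r}(z)$. So $h=u-w$ equals $m\delta$ in $B_{6r}(z)$, and $|h|\le3C_1\delta$ everywhere.

Let $x\in\Omega\cap B_{3r}(z)$. Then $B_{\delta(x)}(x)\subset\Omega\cap B_{6r}(z)$. For $|y|\ge\delta(x)$ we have $\delta(x)+\delta(x+y)\le C(1\wedge|y|)$. Thus Lemma 1 applies to $h$ with $t=\delta(x)$ and $b_1,b_2\le C$. By (F2) and (F1),

$$\mathcal M(\pm w)\ge-C_2\,g(\delta)\quad\text{in }\Omega\cap B_{3r}(z). \tag{7}$$

*Step 2: $w$ is large on a small ball.* In $B_{r/2}(p)$ we have $\delta\ge r/2$, and hence $r^2g(\delta)\le2rG(r)\le2rH$. Lemma 3 gives

$$|w(x)-w(p)|\le C\,(|x-p|/r)^\beta\,rH .$$

Since $w(p)\ge rH/2$, there is a fixed $\tau\in(0,1/2)$ such that $w\ge rH/4$ in $B_{5\tau r}(p)$.

Now let $x_0\in\Omega\cap B_{\tau r}(z)$. Let $z'$ be its nearest boundary point, and put $p'=z'+rn(z')$. Then $|z'-z|<2\tau r$ and $|p'-p|<4\tau r$. Therefore

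$$B_r(p')\subset\Omega\cap B_{3r}(z),\qquad w\ge rH/4\ \text{ on }\overline B_{\tau r}(p'). \tag{8}$$

*Step 3: a barrier carries this bound to $x_0$.* Put

$$\rho(x)=(r-|x-p'|)^+,\qquad U=\{\tau r<|x-p'|<r\}.$$

We have $\rho\le\delta$. Equality holds at $x_0$, which lies on the segment from $z'$ to $p'$.

The function $\min\{|x-p'|-r,1\}$ lies above $-\rho$ and agrees with it in $U$. Apply Lemma 1 to it with $t=\tau r/2$, $b_2=1/t$ and $b_1=2$. Since $g(t)\le G(t)/t\le1/t$, we obtain

$$\mathcal M(-\rho)\le C_3/r\quad\text{in }U .$$

Fix $A>\max\{C_2,C_3\}/\lambda$ and put

$$\xi=\tfrac14e^{-A}H-AG(r).$$

We claim that $v(x_0)\ge m+\xi$. This is clear if $\xi\le0$. If $\xi>0$, define $\Phi$ on $[0,r]$ by

$$\Phi(0)=0,\qquad\Phi'(t)=e^{At/r}\big(\xi+AG(t)\big).$$

Then $\xi\le\Phi'\le H/4$ and $\Phi''\ge A(\Phi'/r+g)$. Lemma 2, applied to $-\Phi$, gives in $U$

$$\mathcal M(-\Phi\circ\rho)\le-\lambda\Phi''(\rho)+\frac{C_3}{r}\Phi'(\rho)\le-\lambda A\,g(\rho)<-C_2\,g(\delta).$$

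Outside $U$ we have $\Phi\circ\rho\le w$, by (8) and $w\ge0$. By (7) and (F3), applied to $-w$, the same inequality holds everywhere. In particular $w(x_0)\ge\xi\,\delta(x_0)$, which proves the claim.

Since $x_0$ was arbitrary,

$$\operatorname{osc}(\tau r)\le H-\xi=\big(1-\tfrac14e^{-A}\big)H+AG(r).\qquad∎$$

So far only $\mu_2<\infty$ has been used. Letting $r\to0$ in (6) gives $\operatorname{osc}(0+)=0$. Hence $u/\delta$ extends continuously to $\overline\Omega$ under this assumption alone.

**Proof of (A).** By (3), we can choose $r_0$ in terms of the data in (A). Choose $\kappa_0\in(0,2-\alpha]$ with $(\tau/6)^{\kappa_0}>1-c$. The function $\operatorname{osc}$ is bounded and nondecreasing, so (3), (5) and (6) give $\operatorname{osc}(r)\le Cr^{\kappa_0}$ for all $r>0$.

Let $x,x'\in\Omega$ and $s=|x-x'|$. Taking $z$ nearest to $x$, we get

$$|v(x)-v(x')|\le C(\delta(x)+s)^{\kappa_0}. \tag{9}$$

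Next apply Lemma 3 to $u$ in the ball of radius $\delta(x)\wedge r_0$ about $x$. It gives $|u(x)-u(x')|\le C(s/\delta(x))^\beta$, and hence

$$|v(x)-v(x')|\le\frac{|u(x)-u(x')|+|v(x')|\,s}{\delta(x)}\le\frac{Cs^\beta}{\delta(x)^2}. \tag{10}$$

Use (9) when $\delta(x)\le s^{\beta/4}$, and (10) otherwise. This proves (A) with $\kappa=\beta\kappa_0/4<\hat\alpha$. ∎

## 5. The gradient

From now on, the hypotheses of (B) hold. We take the modulus $\omega$ to be nondecreasing.

**Lemma 6.** *There are $\sigma\in(0,1/8)$ and $\varepsilon_1\in(0,\varepsilon_0]$, depending only on $d,\lambda,\Lambda$, with the following property. Suppose that $B_r(z)\subset\Omega$ and $G(r)+\omega(r)\le\varepsilon_1$. Let $w$ be a solution with error $\varepsilon_1r^{-2}$ in $B_{r/2}(z)$, with $|w|\le1$ on $\mathbb R^d$. Then, for some $q\in\mathbb R^d$,*

$$|w(x)-w(z)-q\cdot(x-z)|\le\sigma/2\quad\text{in }B_{\sigma r}(z).$$

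*Proof.* By (Q2), we can fix $\sigma$ so that every solution $W$ of an equation as in (Q2) in $B_{1/4}$, with $|W|\le1$, satisfies

$$|W(x)-W(0)-DW(0)\cdot x|\le\sigma/4\quad\text{in }B_\sigma. \tag{11}$$

Suppose the lemma fails for this $\sigma$ and for $\varepsilon_1=1/j$, for all large $j$. Denote the counterexamples by $w_j,z_j,r_j$. The domain, the operator, $g$ and $\omega$ may also depend on $j$.

By Lemma 3, the functions $W_j(x)=w_j(z_j+r_jx)$ are equicontinuous on $\overline B_{1/4}$. The frozen operators

$$F_j(X)=\sup_\theta\inf_\nu\operatorname{tr}\big(a^{(j)}_{\theta\nu}(z_j)X\big)$$

satisfy the hypotheses of (Q2), so they are uniformly Lipschitz. Along a subsequence, $W_j\to W$ uniformly on $\overline B_{1/4}$ and $F_j\to F$ locally uniformly. It suffices to show that $F(D^2W)=0$ in $B_{1/4}$. Then (11) gives the conclusion of the lemma for large $j$, a contradiction.

Let $P$ be a quadratic polynomial such that $W-P$ has a strict maximum at $x_0$ over a ball $\overline B_{2s}(x_0)\subset B_{1/4}$. For large $j$, the maximum $c_j$ of $W_j-P$ over this ball is attained at some $x_j\in B_s(x_0)$.

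Take the function equal to $P+c_j$ in $B_{2s}(x_0)$ and to $W_j$ elsewhere. Written in the original variables, it is a test function $\varphi_j$ touching $w_j$ from above at $z_j+r_jx_j$. It is bounded uniformly in $j$. So Lemma 1 applies with

$$t=sr_j,\qquad b_2=Cr_j^{-2},\qquad b_1=Cr_j^{-1},$$

where $C$ does not depend on $j$. By (4) and $tg(t)\le G(t)$,

$$-\frac1j\le r_j^2\,\mathcal L_j^+\varphi_j(z_j+r_jx_j)\le F_j(D^2P)+C\big(\omega(r_j)+G(r_j)\big)\le F_j(D^2P)+\frac Cj .$$

Hence $F(D^2P)\ge0$. The argument at a minimum is the same, using $\mathcal L_j^-$. ∎

Fix $r_1>0$ with $G(r_1)+\omega(r_1)\le\varepsilon_1$; note that $r_1<1$. For $z\in\Omega$, put $r_z=\delta(z)\wedge r_1$. For $r>0$, define

$$E(r)=\min_{q\in\mathbb R^d}\ \frac1r\sup_{x\in\Omega\cap B_r(z)}|u(x)-u(z)-q\cdot(x-z)|,$$

$$L(r)=1+\sup_{s\ge r}\ \frac1s\sup_{B_s(z)}|u-u(z)| .$$

Let $q(z,r)$ be a minimizer in the definition of $E(r)$. Taking $q=0$ shows that $E\le L$.

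**Proposition 7.** *For $0<r\le r_z$,*

$$E(\sigma r)\le\tfrac12E(r)+C\,L(r)\,r\,g(r/2),\qquad L(\sigma r)\le L(r)+\tfrac2\sigma E(r). \tag{12}$$

*Proof.* Write $E=E(r)$, $L=L(r)$ and $q=q(z,r)$. Since $B_r(z)\subset\Omega$, we have $|q|\le L-1+E$. For $\sigma r\le s\le r$,

$$\frac1s\sup_{B_s(z)}|u-u(z)|\le|q|+\frac E\sigma\le L-1+\frac{2E}\sigma .$$

This proves the second inequality.

For the first, let $\ell(x)=u(z)+q\cdot(x-z)$ and truncate:

$$w=\max\{-rE,\ \min\{u-\ell,\ rE\}\}.$$

Then $h=u-w$ equals $\ell$ in $B_r(z)$.

Let $x\in B_{r/2}(z)$ and $|y|\ge r/2$. Both $x$ and $x+y$ lie in $B_{2|y|}(z)$, so $|u(x+y)-u(x)|\le4L|y|$. Also $|u|\le C$ by Proposition 4, and $|w|\le rL\le2L(1\wedge|y|)$ everywhere. Therefore

$$|h(x+y)-h(x)|\le CL(1\wedge|y|).$$

Apply Lemma 1 with $t=r/2$, $b_2=0$ and $b_1=CL$. By (F2), $w$ is a solution with error $f=CL\,g(r/2)$ in $B_{r/2}(z)$. Lemma 6, applied to $w/(rE+r^2f/\varepsilon_1)$, gives

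$$\sigma r\,E(\sigma r)\le\frac\sigma2\Big(rE+\frac{r^2f}{\varepsilon_1}\Big).$$

This is the first inequality. ∎

**Proof of (B).** Put $Q=L+4E/\sigma$. By (12),

$$Q(\sigma r)\le\big(1+Crg(r/2)\big)\,Q(r)\qquad(r\le r_z).$$

Let $s_j=\sigma^jr_z$. Since $g$ is nonincreasing,

$$\sum_{j\ge0}s_j\,g(s_j/2)\le\frac2{1-\sigma}\sum_{j\ge0}\int_{s_{j+1}/2}^{s_j/2}g\le3G(1).$$

Hence $L(s_j)\le CQ(r_z)\le CL(r_z)$ for every $j$.

By Proposition 4, $|u-u(z)|\le C_1(2\delta(z)+s)$ in $B_s(z)$. Since $\delta(z)\le Cr_z$, this gives $L(r_z)\le C$. Thus $L(r)\le C$ for all $r>0$. In other words,

$$|u(x)-u(z)|\le C|x-z|\qquad(z\in\Omega,\ x\in\mathbb R^d).$$

As $u=0$ outside $\Omega$, this proves (B). ∎

The constant in (B) depends on $k$ and $\omega$ only through $\mu_2$ and $r_1$. Under the hypotheses of (C), it therefore depends only on the data listed there, by (3).

**Proof of (C).** We first show that

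$$E(r)\le Cr^\kappa\qquad(r\ge r_z). \tag{13}$$

Since $E\le L\le C$, we may assume $r<\min\{r_1,R/2\}$. Then $\delta(z)=r_z\le r$, and the signed distance is $C^2$ in $B_r(z)$. For $x\in\Omega\cap B_r(z)$, part (A) and Taylor's formula give

$$\begin{aligned}u(x)-u(z)&=v(z)\big(\delta(x)-\delta(z)\big)+\big(v(x)-v(z)\big)\delta(x)\\&=v(z)D\delta(z)\cdot(x-z)+O(r^{1+\kappa}).\end{aligned}$$

This proves (13).

Choose $\eta\in(0,\kappa]$ with $\sigma^\eta>1/2$. By (12), (3) and $L\le C$,

$$E(\sigma r)\le\tfrac12E(r)+Cr^\eta\qquad(r\le r_z).$$

Apply (5) with $s_0=r_z$, using (13) for the initial term. Since $rE(r)$ is nondecreasing, we obtain $E(r)\le Cr^\eta$ for all $r>0$, uniformly in $z\in\Omega$.

We finish with Campanato's argument. For $r\le\operatorname{diam}\Omega$, the set $\Omega\cap B_r(z)$ contains a ball of radius $r/C$. So two affine functions that are within $Cr^{1+\eta}$ of $u$ on this set have slopes differing by at most $Cr^\eta$. Hence

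$$|q(z,r)-q(z',2r)|\le Cr^\eta\qquad(z,z'\in\Omega,\ |z-z'|\le r\le\operatorname{diam}\Omega).$$

Take $z'=z$ and sum over dyadic radii. This shows that $u$ is differentiable at $z$, with $|Du(z)-q(z,r)|\le Cr^\eta$ for $r\le2\operatorname{diam}\Omega$. Now take $r=|z-z'|$ to obtain

$$|Du(z)-Du(z')|\le C|z-z'|^\eta .$$

Finally, $|Du|\le C$ by (B). ∎

## 6. The dependence of the constants

This section is not needed for the proof. It shows that the constants in (B) and (C) must depend on $\omega$, and that $k$ cannot be replaced by $\mu_2$ in (B). The underlying phenomenon is due to Safonov [S], and we use a variant of a well-known saddle function.

Write $x=(x',x'')\in\mathbb R^2\times\mathbb R^2$. For $0<\varepsilon<1/2$, put

$$\varrho=(\varepsilon^2+|x|^2)^{1/2},\qquad V=(|x'|^2-|x''|^2)\,\varrho^{-3/2},\qquad X=\varrho^{3/2}D^2V .$$

The matrix $X$ is bounded uniformly in $x$ and $\varepsilon$. For a unit vector $e\perp x$ in the first or second factor, respectively,

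$$Xe\cdot e=\pm2-\tfrac32\,(|x'|^2-|x''|^2)\,\varrho^{-2}.$$

So in the spectral decomposition $X=X^+-X^-$, both parts have Frobenius norm at least $1/2$. The matrix

$$a=I+\frac{\operatorname{tr}X^-}{|X^+|^2}X^++\frac{\operatorname{tr}X^+}{|X^-|^2}X^-$$

is continuous in $x$. It satisfies $\operatorname{tr}(aX)=0$, and $I\le a\le CI$ uniformly in $\varepsilon$.

Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. Then $u=\chi V$ solves (1) in $B_1$, with coefficient $a$, with $k=0$ and $C_0=0$, and with $K$ independent of $\varepsilon$. However,

$$\frac{u(\varepsilon e_1)-u(0)}\varepsilon=2^{-3/4}\varepsilon^{-1/2}\to\infty\qquad(\varepsilon\to0).$$

So $\omega$ cannot be omitted in (B) or (C).

Next, let $N(x,\cdot)$ be $2/t$ times the centred Gaussian density with covariance $t\,(a(x)-\frac12I)$. These kernels have a Gaussian majorant $k$ whose $\mu_2$ is bounded independently of $t$ and $\varepsilon$. For fixed $\varepsilon$, Taylor's formula gives

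$$\tfrac12\Delta u+\int J_yu\,N(\cdot,y)\,dy\ \longrightarrow\ \operatorname{tr}(aD^2u)$$

uniformly as $t\to0$. Hence the constant in (B) cannot depend on $k$ through $\mu_2$ alone, even when the local part is $\frac12\Delta$.
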